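\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\lin}[1]{\mathcal{L}(#1)}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{On Sidon sets near the classical constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Sidon set in $\F_2^t$ has at most about $\sqrt2\cdot2^{t/2}$ elements,
whereas the best infinite families have about $2^{t/2}$.
We close this gap for a wide class of sets derived from the classical ones.
Start with the double-error-correcting BCH code of length $2^n-1$, discard up
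to $(1/2-\varepsilon)n$ of its $n$ cubic parity checks, keep any positive
proportion of the coordinates, and add any number of arbitrary new checks.
Every Sidon set $M\subseteq\F_2^t$ obtained in this way satisfies
$\abs{M}^2+\lin{M}^2\le(1+o(1))2^t$, where $\lin{M}$ is its linearity.
The constant $1$ is best possible. The same holds for the Melas and Zetterberg
codes, with fewer discarded checks. As a consequence, an almost perfect
nonlinear (APN) function has linearity $o(2^n)$ as soon as it shares
$(1/2+\varepsilon)n$ components with the cube function.
The problem for arbitrary Sidon sets remains open.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020)}
Primary: 11B13, 94D10. Secondary: 94B65.

\section{Introduction}

How many vectors can be chosen in $\F_2^t$ if no two pairs of them may have
the same sum?

\begin{defn}[\cite{BS,CP}]
A set $M\subseteq\F_2^t$ is \emph{Sidon} if no four distinct elements of $M$
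add up to $0$. Its \emph{linearity} is
$\lin{M}=\max_{\xi\ne1}\abs{\sum_{m\in M}\xi(m)}$, where $\xi$ runs through the
nontrivial characters of $\F_2^t$.
\end{defn}

Counting pairs gives $\abs{M}\le\sqrt2\cdot2^{t/2}+1$. Brouwer and Tolhuizen
\cite{BT} lowered this by an additive constant, but the factor $\sqrt2$ has
never been improved.

For $t=2n$ and $q=2^n$ the classical examples are three curves in $\F_q^2$: the
graph of $x^3$, the hyperbola and the ellipse. They have $q+O(1)$ points and
correspond to the BCH, Melas and Zetterberg codes. For odd $t$ the best infinite
families have only $(1/\sqrt2+o(1))2^{t/2}$ elements.

\begin{defn}
A function $F\colon\F_2^n\to\F_2^n$ is \emph{almost perfect nonlinear} (APN) if
its graph is a Sidon set. For any $F$ we put
\[
W_F(\alpha,\beta)=\sum_x(-1)^{\alpha\cdot x+\beta\cdot F(x)},\qquad
\lin{F}=\max_{(\alpha,\beta)\ne(0,0)}\abs{W_F(\alpha,\beta)}.
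\]
Thus $\lin{F}$ is the linearity of the graph of $F$.
\end{defn}

Czerwinski and Pott \cite{CP} observed that the largest hyperplane section of an
APN graph is a Sidon set of size $2^{n-1}+\lin{F}/2$ in $\F_2^{2n-1}$. A sporadic
function of linearity $2^{n-1}$ gave them $192\approx1.06\cdot2^{15/2}$ points in
$\F_2^{15}$, and they pointed out that infinitely many such functions would
improve on all classical constructions by a constant factor. So far only the
second order term has grown. The record comes from the Dobbertin function, whose
linearity is $2^{3n/5}+2^{2n/5}$ by a theorem of K\"olsch \cite{Ko}.

A natural way to look for better sets is to modify the classical ones. One may
pass to a subset, replace some coordinates by others (switching, see
\cite{BCL,EP}) and intersect with subspaces. We show that, within a wide range,
no combination of these operations beats $2^{t/2}$ by a constant factor. Neither
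the subset nor the new coordinates are assumed to have any structure.

\begin{defn}\label{def:share}
A set $M\subseteq\F_2^t$ \emph{shares $w$ components} with
$G\colon\F_2^n\to\F_2^n$ if there are an affine map $p\colon\F_2^t\to\F_2^n$ that
is injective on $M$ and a $w$-dimensional subspace $B\le\F_2^n$ such that, for
every $\beta\in B$, the function $m\mapsto\beta\cdot G(p(m))$ agrees on $M$ with
an affine function on $\F_2^t$. We use the same words for a function whose graph
has this property.
\end{defn}

The property is preserved by affine permutations and passes to subsets. It also
passes to sections by affine subspaces, regarded as sets in the smaller space.

\begin{thm}\label{thm:cube}
If a Sidon set $M\subseteq\F_2^t$ shares $w$ components with $x^3$ on $\F_{2^n}$,
then
\[
\abs{M}^2+\lin{M}^2\le2^t+70\cdot2^{3n/2-w}\abs{M}.
\]
In particular $\abs{M}\le2^{t/2}+70\cdot2^{3n/2-w}$.
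\end{thm}

If $\abs{M}\ge\varepsilon2^n$ and $w-n/2\to\infty$, we get
$\abs{M}\le(1+o(1))2^{t/2}$. The graph of $x^3$ attains this in every even
dimension. Theorem~\ref{thm:cube} is a special case of a bound for all quadratic
APN functions (Theorem~\ref{thm:quad}), and it has a counterpart for the other
two classical curves (Theorem~\ref{thm:conic}).

The term $\lin{M}^2$ bounds the linearity of APN functions. The best general
bounds are those of Beierle and K\"olsch \cite{BK}: $\lin{F}\le2^n-6$ for
$n\ge5$, and $\lin{F}\le2^n-2^{n/2-2}-2$ if $n$ is also even. They ask whether
$\lin{F}\le C2^n$ holds with an absolute constant $C<1$, and prove bounds of this
kind when a positive proportion of the components is plateaued. Carlet \cite{Ca}
obtained one when the largest absolute Walsh coefficient occurs twice. Beierle
and Carlet \cite{BC} showed that Gold and switched cube functions in dimension
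$n>5$ do not extend to quadratic APN functions of maximal linearity. Our
hypothesis is more specific than that of \cite{BK}, but it concerns only about
$2^{n/2}$ of the $2^n$ components, and it yields $\lin{F}=o(2^n)$.

We do not settle the general problem. The constant $\sqrt2$ for arbitrary Sidon
sets stays as it is, and we construct no larger sets.

Section~\ref{sec:weights} describes the method. Sections~\ref{sec:quad}
and~\ref{sec:conic} apply it to quadratic APN functions and to conics.
Section~\ref{sec:lin} turns to linearity and hyperplane sections,
Section~\ref{sec:codes} to codes, and Section~\ref{sec:summary} collects the
results.

\section{Counting sums with weights}\label{sec:weights}

If $M$ is Sidon, a nonzero vector is the sum of at most two ordered pairs from
$M$. Hence every function $\Phi\ge0$ on $\F_2^t$ satisfies
\begin{equation}\label{eq:weight}
\sum_{m,m'\in M,\ m\ne m'}\Phi(m+m')\le2\sum_{z\in\F_2^t}\Phi(z).
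\end{equation}
Weighted counts of this type go back to Erd\H{o}s and Tur\'an \cite{ET}. The
choice $\Phi=1$ gives the constant $\sqrt2$.

The sums of two points on a classical curve satisfy a trace condition which
holds on only half of the space. When coordinates are discarded, this condition
is lost for most sums, but it survives on a sparse set. We concentrate $\Phi$
there and gain a factor $2$. An eigenvalue estimate, as in Hoffman's bound and
the expander mixing lemma, shows that $M$ cannot avoid the sparse set.

Throughout, $q=2^n$ and $\psi(x)=(-1)^{\Tr(x)}$, where $\Tr$ is the absolute
trace of $\F_q$. On $\F_q$ we use the inner product $\Tr(xy)$. We need the Weil
bound in the following form.

\begin{prop}[see \cite{MM}]\label{prop:weil}
Let $R$ be a rational function on the projective line over $\F_q$ whose poles
over the algebraic closure have orders $m_1,\dots,m_r$. If some $m_i$ is odd,
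then
\[
\Bigl|\sum_x\psi(R(x))\Bigr|\le\Bigl(\sum_{i=1}^r(m_i+1)-2\Bigr)\sqrt q,
\]
where $x$ runs through the points of $\mathbb{P}^1(\F_q)$ which are not poles.
\end{prop}

\section{Quadratic APN functions}\label{sec:quad}

Let $G\colon\F_2^n\to\F_2^n$ be a quadratic APN function. For $a\ne0$ the image
of $x\mapsto G(x)+G(x+a)$ is an affine hyperplane. So there is exactly one
$\pi(a)\ne0$ such that
\begin{equation}\label{eq:ortho}
\pi(a)\cdot\bigl(G(x)+G(x+a)\bigr)\quad\text{does not depend on }x.
\end{equation}
With $\pi(0)=0$, this is the \emph{ortho-derivative} of $G$, see \cite{CCP}. Put
\[
\Lambda=\max\{\lin{G},\lin{\pi}\}.
\]
Parseval's identity gives $\Lambda^2\ge q$.

\begin{lem}\label{lem:equi}
Let $V\le\F_2^n$ be a subspace, $Y\subseteq\F_2^n$ an affine subspace and
$\alpha\in\F_2^n$. The sum
\[
\sum_{a\in V,\ \pi(a)\in Y}(-1)^{\alpha\cdot a}
\]
is within $\Lambda$ of $\abs{V}\abs{Y}/q$ if $\alpha\in V^\perp$, and within
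$\Lambda$ of $0$ otherwise.
\end{lem}

\begin{proof}
Write $Y=y+Y_0$ with a subspace $Y_0$. The sum is the average of
$(-1)^{u\cdot y}W_\pi(\alpha+\alpha',u)$ over $\alpha'\in V^\perp$ and
$u\in Y_0^\perp$. The term $W_\pi(0,0)=q$ occurs precisely when
$\alpha\in V^\perp$, and then it contributes $\abs{V}\abs{Y}/q$. All other terms
have absolute value at most $\Lambda$.
\end{proof}

\begin{thm}\label{thm:quad}
If a Sidon set $M\subseteq\F_2^t$ shares $w$ components with the quadratic APN
function $G$, then
\[
\abs{M}^2+\lin{M}^2\le2^t+14\,\Lambda\,2^{n-w}\abs{M}.
\]
\end{thm}

\begin{proof}
Put $s=\abs{M}$, $\ell=\lin{M}$ and $E=\Lambda2^{n-w}$. Since $\ell\le s$, the
claim is clear unless
\begin{equation}\label{eq:assume}
s>7E\qquad\text{and}\qquad2^t<2s^2,
\end{equation}
so we assume both. Choose a linear form $\mu\ne0$ such that the character
$\xi=(-1)^\mu$ attains $\ell$.

Let $p$ and $B$ be as in Definition~\ref{def:share}. Denote by $p_0$ the linear
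part of $p$, by $V$ its image and by $Z$ its kernel. The set $A=p(M)$ lies in a
coset of $V$. Hence $v=\abs{V}\ge s$, and $\abs{Z}=2^t/v$. For $\beta\in B$ let
$\lambda_\beta$ be the linear part of the affine function in
Definition~\ref{def:share}. By choosing these functions on a basis of $B$, we may
assume that $\lambda_\beta$ depends linearly on $\beta$. Define
\[
\Omega=\{a:\pi(a)\in B\},\qquad\omega=\abs{\Omega\cap V},\qquad
P=\sum_{\substack{m,m'\in M\\p_0(m+m')\in\Omega}}\bigl(1+\xi(m+m')\bigr).
\]
We estimate $P$ from both sides.

\emph{Step 1: a lower bound for $P$.}
Let $g\colon\F_2^n\to\{0,\pm1\}$ have support $A$. Write
$\widehat g(\alpha)=\sum_xg(x)(-1)^{\alpha\cdot x}$, and let $\widehat\Omega$ be
the transform of the indicator function of $\Omega$. Then
\[
\sum_{x+x'\in\Omega}g(x)g(x')
=\frac1q\sum_\alpha\widehat g(\alpha)^2\,\widehat\Omega(\alpha).
\]
For $\alpha\in V^\perp$ we have $\widehat g(\alpha)^2=\widehat g(0)^2$, and
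$\sum_{\alpha\in V^\perp}\widehat\Omega(\alpha)=q\omega/v$. For all other
$\alpha$, Lemma~\ref{lem:equi}, applied to the whole space, gives
$\widehat\Omega(\alpha)\ge-\Lambda$. As $\sum_\alpha\widehat g(\alpha)^2=qs$, the
displayed sum is at least $\widehat g(0)^2\omega/v-\Lambda s$. We use this for the
indicator function of $A$ and for $g(p(m))=\xi(m)$, and obtain
\begin{equation}\label{eq:lower}
P\ge(s^2+\ell^2)\frac\omega v-2\Lambda s.
\end{equation}

\emph{Step 2: exceptional directions.}
Let $B_0=\{\beta\in B:\lambda_\beta|_Z=0\}$. For $\beta\in B_0$ the form
$\lambda_\beta$ factors through $p_0$. So there are $\alpha_\beta$ and $c_\beta$,
which we may choose linear in $\beta$, such that
$\beta\cdot G(x)=\alpha_\beta\cdot x+c_\beta$ for all $x\in A$. Counting the
common solutions of these equations in $\F_2^n$ gives
\[
s\le\frac1{\abs{B_0}}\sum_{\beta\in B_0}(-1)^{c_\beta}W_G(\alpha_\beta,\beta)
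\le\frac q{\abs{B_0}}+\Lambda.
\]
Since $s>7E\ge7\Lambda$, we get $\abs{B_0}\le q/\Lambda\le\Lambda$.

Call $a\in\Omega\cap V$ \emph{exceptional} if the restriction of
$\lambda_{\pi(a)}$ to $Z$ is $0$ or $\mu|_Z$. Note that $a=0$ is exceptional. For
exceptional $a$, the value $\pi(a)$ lies in one of at most two cosets of $B_0$.
By Lemma~\ref{lem:equi}, there are at most $2(\abs{B_0}+\Lambda)\le4\Lambda$
exceptional elements.

\emph{Step 3: an upper bound for $P$.}
For $a\in\Omega\cap V$ let $P_a$ be the contribution to $P$ of the pairs with
$p_0(m+m')=a$. Since $p$ is injective on $M$, we always have $P_a\le2s$. The
exceptional elements therefore contribute at most $8\Lambda s$.

Now let $a$ be not exceptional. By \eqref{eq:ortho}, the form $\lambda_{\pi(a)}$
has the same value on all sums $m+m'$ in the coset $p_0^{-1}(a)$ of $Z$. By the
Sidon property, each element of this coset is the sum of at most two ordered
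pairs.

Suppose first that $\mu|_Z\ne0$. Then $\lambda_{\pi(a)}$ and $\mu$ are linearly
independent on $Z$. At most $\abs{Z}/4$ sums have nonzero weight, and this weight
is $2$. Thus $P_a\le\abs{Z}$.

Suppose next that $\mu|_Z=0$. Then $\mu(z)=\alpha\cdot p_0(z)$ with some
$\alpha\notin V^\perp$. There are at most $\abs{Z}/2$ sums, so
$P_a\le\abs{Z}(1+(-1)^{\alpha\cdot a})$. These bounds are nonnegative, and by
Lemma~\ref{lem:equi} their sum over all of $\Omega\cap V$ is at most
$\abs{Z}(\omega+\Lambda)$.

In both cases
\begin{equation}\label{eq:upper}
P\le\frac{2^t}v(\omega+\Lambda)+8\Lambda s\le2^t\frac\omega v+10\Lambda s,
\end{equation}
because $2^t/v\le2s$ by \eqref{eq:assume}.

\emph{Step 4: comparison.}
From \eqref{eq:lower} and \eqref{eq:upper} we get
$(s^2+\ell^2-2^t)\,\omega/v\le12\Lambda s$. Lemma~\ref{lem:equi} and
\eqref{eq:assume} give
\[
\frac\omega v\ge2^{w-n}-\frac\Lambda v\ge2^{w-n}\Bigl(1-\frac Es\Bigr)
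\ge\frac67\,2^{w-n}.
\]
Hence $s^2+\ell^2-2^t\le14Es$.
\end{proof}

It remains to estimate $\Lambda$.

\begin{prop}\label{prop:gold}
Let $G(x)=x^d$ on $\F_q$, where $d=2^i+1$ and $\gcd(i,n)=1$. Then
$\Lambda\le4q^{3/4}$. For $d=3$ we have $\Lambda\le5\sqrt q$.
\end{prop}

\begin{proof}
It is classical that $G$ is APN with $\lin{G}\le2\sqrt q$, see \cite{Cb}. With
$y=x/a$ we have $G(x)+G(x+a)=a^d(1+y+y^{2^i})$, so $\pi(a)=a^{-d}$. Therefore
\[
W_\pi(\alpha,u)=1+S,\qquad S=\sum_{x\ne0}\psi(ux^d+\alpha/x).
\]
For $\alpha=0$ this is $W_G(0,u)$. Let $\alpha\ne0$. If $d=3$, then
$\abs{S}\le4\sqrt q$ by Proposition~\ref{prop:weil}. In general, the function
$x\mapsto\Tr(u(G(x)+G(x+h)))$ is affine for each $h$. Hence there are
$c_h\in\F_q$ with
\[
S^2=q-1+\sum_{h\ne0}\pm\sum_{x\ne0,h}
\psi\Bigl(c_hx+\frac\alpha x+\frac\alpha{x+h}\Bigr).
\]
Each inner sum has absolute value at most $4\sqrt q$. So $S^2\le5q^{3/2}$, and
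the claim follows.
\end{proof}

Theorem~\ref{thm:cube} follows from Theorem~\ref{thm:quad} and
Proposition~\ref{prop:gold}. For its last assertion, note that $s^2\le2^t+cs$
with $c\ge0$ implies $s\le2^{t/2}+c$.

\begin{rem}
The method cannot work for all subspaces $B$ of dimension at most $n/2$. In that
range all nonzero components $\beta\cdot G$ with $\beta\in B$ may be bent, and
then $\Omega=\{0\}$.
\end{rem}

\section{Conics}\label{sec:conic}

Let $Q$ be a quadratic form on $\F_q^2$ whose polar form
$b(c,c')=Q(c+c')+Q(c)+Q(c')$ is nondegenerate, and let $C=\{c:Q(c)=1\}$. This is
a hyperbola with $q-1$ points or an ellipse with $q+1$ points. Its projective
closure is a smooth conic, which is isomorphic to the projective line over
$\F_q$, so Proposition~\ref{prop:weil} applies to it. Let $U$ be any
$\F_2$-subspace of $\F_q^2$ and put $K=\abs{U}$. All implied constants in this
section are absolute.

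\begin{thm}\label{thm:conic}
Let $M\subseteq\F_2^t$ be Sidon. Suppose that there are an affine map
$\rho\colon\F_2^t\to\F_q^2/U$ and an injection $m\mapsto c_m$ from $M$ to $C$
such that $\rho(m)=c_m+U$ for all $m\in M$. Then
\[
\abs{M}^2+\lin{M}^2\le2^t+O\bigl(K2^Kq^{1/4}\abs{M}^{3/2}\bigr).
\]
\end{thm}

We begin with the trace condition. Distinct points $c,c'\in C$ are linearly
independent over $\F_q$, so $Q(c+c')=b(c,c')\ne0$. Computed in the basis $c,c'$,
the Arf invariant $\tau\in\F_2$ of $Q$ is
\[
\tau=\Tr\bigl(Q(c)Q(c')/b(c,c')^2\bigr)=\Tr\bigl(1/Q(c+c')\bigr).
\]
Define $\eta(z)=(-1)^\tau\psi(1/Q(z))$ if $Q(z)\ne0$, and $\eta(z)=0$ otherwise.
Then
\begin{equation}\label{eq:arf}
\eta(c+c')=1\qquad\text{for all distinct }c,c'\in C.
\end{equation}
For $J\subseteq U$ put $\eta_J(z)=\prod_{u\in J}\eta(z+u)$.

\begin{lem}\label{lem:sums}
Let $J\subseteq U$ be nonempty.
\begin{enumerate}
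\item For every character $\chi$ of $\F_q^2$ we have
$\sum_z\eta_J(z)\chi(z)=O(Kq^{3/2})$.
\item Let $0\notin J$, let $A\subseteq C$ have $s\ge\sqrt q$ elements, and let
$g\colon A\to\{\pm1\}$. Then
\[
\sum_{c,c'\in A}g(c)g(c')\eta_J(c+c')=O\bigl(\sqrt K\,q^{1/4}s^{3/2}\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $R(z)=\sum_{u\in J}1/Q(z+u)$. Wherever $\eta_J$ is nonzero, it equals
$(-1)^{\tau\abs{J}}\psi(R)$. Over the algebraic closure choose linear coordinates
with $Q=xy$. Fix an element of $J$ and let $e$ be its $x$-coordinate. The terms
of $R$ with a pole along the line $x=e$ add up to
\[
\frac{r(y)}{x+e},\qquad r(y)=\sum_{(e,f)\in J}\frac1{y+f}.
\]
The function $r$ is nonzero and has fewer than $K$ finite zeros. Let $Y$ consist
of these zeros and of the $y$-coordinates of the elements of $J$, so that
$\abs{Y}\le2K$. We record the following fact.
\begin{itemize}
\item[$(*)$] If a curve passes through $(e,y_0)$ with $y_0\notin Y$, and $x+e$ is
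a local parameter there, then the restriction of $R$ to the curve has a simple
pole at this point.
\end{itemize}

(a) Write $\chi=\psi\circ l$ with an $\F_q$-linear form $l$. Choose $d\in\F_q^2$
with $Q(d)\ne0$, and split $\F_q^2$ into the $q$ lines with direction $d$. Over
the algebraic closure they meet the line $x=e$ transversally and in distinct
points. So $(*)$ applies to all but at most $2K$ of them. On a line to which it
applies, $R+l$ has degree at most $2K+1$ and a simple pole, and $\eta_J$ vanishes
in at most $2K$ points. By Proposition~\ref{prop:weil} such a line contributes
$O(K\sqrt q)$. The other lines contribute at most $2Kq$ in total.

(b) Since $0\notin J$, we may assume $e\ne0$, exchanging $x$ and $y$ if
necessary. Denote the sum by $T$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
T^2\le s\sum_{c_1,c_2\in A}\Bigl|\sum_{c'\in C}\eta_J(c_1+c')\eta_J(c_2+c')\Bigr|.
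\end{equation}
For $c_1=(x_1,1/x_1)$ with $x_1\ne e$ consider the point
$c^*=(x_1+e,1/(x_1+e))$ of the conic over the algebraic closure. Then
\[
c_1+c^*=\Bigl(e,\ \frac e{x_1(x_1+e)}\Bigr).
\]
For all but at most $4K+1$ points $c_1$, the point $c^*$ is defined and the
second coordinate above is not in $Y$. By $(*)$, the function
$c'\mapsto R(c_1+c')$ on the conic then has a simple pole at $c^*$. The function
$c'\mapsto R(c_2+c')$ is regular at $c^*$ unless $c_2+c^*+u$ has a zero
coordinate for some $u\in J$. Each coordinate determines a point of $C$, so this
excludes at most $2K$ points $c_2$.

Thus $R(c_1+c')+R(c_2+c')$ has a simple pole for all but $O(Ks)$ pairs
$(c_1,c_2)$. Its degree is at most $4K$, because on the conic
$Q(z+c')=Q(z)+1+b(z,c')$ is a nonzero affine function of $c'$. For these pairs
the inner sum in \eqref{eq:cs} is $O(K\sqrt q)$ by Proposition~\ref{prop:weil}.
For the other pairs it is at most $q+1$. Hence
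$T^2=O(Ks^3\sqrt q+Ks^2q)=O(Ks^3\sqrt q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
Put $s=\abs{M}$ and $\ell=\lin{M}$, and let $\xi\ne1$ attain $\ell$. Since
$\ell\le s$, we may assume $s\ge8\sqrt q$ and $2^t<2s^2$. The function
\[
\varphi(z)=\prod_{u\in U}\bigl(1+\eta(z+u)\bigr)=\sum_{J\subseteq U}\eta_J(z)
\]
is nonnegative and constant on the cosets of $U$. We apply \eqref{eq:weight} to
$\Phi(z)=\varphi(\rho_0(z))(1+\xi(z))$, where $\rho_0$ is the linear part of
$\rho$.

By \eqref{eq:arf}, the left side of \eqref{eq:weight} equals
\[
2\sum_{J\subseteq U\setminus\{0\}}\ \sum_{m\ne m'}
\eta_J(c_m+c_{m'})\bigl(1+\xi(m)\xi(m')\bigr).
\]
Including the terms with $m=m'$ changes this by $O(2^Ks)$. Then $J=\emptyset$
contributes $2(s^2+\ell^2)$, and Lemma~\ref{lem:sums}(b) applies to all other
$J$. So the left side is
\begin{equation}\label{eq:left}
2(s^2+\ell^2)+O\bigl(K2^Kq^{1/4}s^{3/2}\bigr).
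\end{equation}

For the right side let $H/U$ be the image of $\rho_0$, and let $I$ be the index
of $H$ in $\F_q^2$. All points $c_m$ lie in one coset of $H$. A nonzero
$\F_q$-linear form has one or two poles on the projective conic, and they are
simple. So every nontrivial character sum over $C$ is at most $2\sqrt q+2$ in
absolute value. It follows that $s\le(q+1)/I+2\sqrt q+2$, and hence $I=O(q/s)$.

If $\theta$ is a character of $H$, the mean of $\varphi\theta$ on $H$ is the sum
of the means of $\varphi\chi$ on $\F_q^2$, taken over the $I$ extensions $\chi$
of $\theta$. By Lemma~\ref{lem:sums}(a) it equals $1$ for $\theta=1$ and $0$ for
$\theta\ne1$, up to an error $O(IK2^Kq^{-1/2})=O(K2^K\sqrt q/s)$.

If $\xi$ is nontrivial on the kernel of $\rho_0$, then
$\sum_z\varphi(\rho_0(z))\xi(z)=0$. Otherwise $\xi$ comes from a nontrivial
character of $H/U$. In both cases
\[
2\sum_z\Phi(z)=2^{t+1}\bigl(1+O(K2^K\sqrt q/s)\bigr)
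=2^{t+1}+O\bigl(K2^Ks\sqrt q\bigr).
\]
Since $s\sqrt q\le q^{1/4}s^{3/2}$, comparison with \eqref{eq:left} completes the
proof.
\end{proof}

\section{Linearity and hyperplanes}\label{sec:lin}

For the graph of an APN function we have $\abs{M}^2=2^t$. The main terms in our
inequalities cancel, and a bound on the linearity remains.

\begin{cor}\label{cor:lin}
Let $F$ be an APN function on $\F_{2^n}$.
\begin{enumerate}
\item If $F$ shares $w$ components with $x^3$, then
$\lin{F}\le9\cdot2^{5n/4-w/2}$.
\item If $F$ shares $w$ components with $x^{2^i+1}$, where $\gcd(i,n)=1$, then
$\lin{F}\le8\cdot2^{11n/8-w/2}$.
\item If the values $F(x)+x^{-1}$, $x\ne0$, lie in an $\F_2$-subspace with at
most $n/8$ elements, then $\lin{F}=O(\sqrt n\,2^{15n/16})$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:quad} gives $\lin{F}^2\le14\Lambda2^{2n-w}$, so (a) and (b)
follow from Proposition~\ref{prop:gold}. For (c) let $U'$ be the subspace. Apply
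Theorem~\ref{thm:conic} with $Q=xy$, $U=\{0\}\times U'$ and
$M=\{(x,F(x)):x\ne0\}$. Since $K2^K\le nq^{1/8}$, we get
$\lin{M}^2=O(nq^{15/8})$. Finally, $\lin{F}\le\lin{M}+1$.
\end{proof}

Within this class, the method of \cite{CP} therefore cannot change the main term
in odd dimensions.

\begin{cor}\label{cor:hyp}
Let $F$ be an APN function on $\F_{2^n}$ which shares $w$ components with $x^3$.
Every hyperplane section of its graph has at most
$2^{n-1}+5\cdot2^{5n/4-w/2}$ points. If $\lin{F}\ge2^{n-1}$, then $w<n/2+9$.
\end{cor}

\begin{proof}
A section has at most $2^{n-1}+\lin{F}/2$ points. If $\lin{F}\ge2^{n-1}$, then
Theorem~\ref{thm:cube} gives $2^{2n-2}\le70\cdot2^{5n/2-w}$, that is,
$2^w\le280\cdot2^{n/2}$.
\end{proof}

\section{Linear codes}\label{sec:codes}

The columns of a parity-check matrix of a binary linear code with minimum
distance at least $5$ are distinct and form a Sidon set. The words of the dual
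code are the restrictions of linear forms to this set.

\begin{thm}\label{thm:codes}
Let $\mathcal{C}$ be a binary linear code of length $s$ with $t$ check bits and
minimum distance at least $5$.
\begin{enumerate}
\item Suppose that the coordinates can be labelled by distinct $x\in\F_{2^n}$ so
that $\mathcal{C}^\perp$ contains the words $(\Tr(\alpha x+\beta x^3))_x$ for all
$\alpha\in\F_{2^n}$ and all $\beta$ in a subspace of codimension $k$. Then
\[
s\le2^{t/2}+70\cdot2^{n/2+k}.
\]
\item Suppose that the coordinates can be labelled by distinct points $c$ of a
conic $C$ as in Section~\ref{sec:conic} so that $\mathcal{C}^\perp$ contains the
words $(l(c))_c$ for all $\F_2$-linear forms $l$ in a subspace of codimension
$k\le\log_2n-3$. Then
\[
s\le2^{t/2}+O(n2^{7n/8}).
\]
\end{enumerate}
\end{thm}

\begin{proof}
In (a) the set of columns shares $n-k$ components with $x^3$, and
Theorem~\ref{thm:cube} applies. In (b) let $U$ be the common kernel of the forms
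$l$, so that $K=2^k\le n/8$. Theorem~\ref{thm:conic} gives
$s\le2^{t/2}+O(K2^Kq^{1/4}\sqrt s)$, and $s\le q+1$.
\end{proof}

\section{Summary and table}\label{sec:summary}

We have determined the largest asymptotic value of $\abs{M}/2^{t/2}$ for Sidon
sets which keep a positive proportion of the points and enough of the
coordinates of a classical construction. It is $1$. Table~\ref{tab} shows how
many coordinates may be discarded.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}\toprule
Starting set in $\F_2^{2n}$ & Discarded coordinates & Source\\\midrule
Graph of $x^3$ & $(1/2-\varepsilon)n$ output bits & Theorem~\ref{thm:cube}\\
Graph of $x^{2^i+1}$ & $(1/4-\varepsilon)n$ output bits & Theorem~\ref{thm:quad}\\
Hyperbola or ellipse & any $\lfloor\log_2n\rfloor-3$ bits & Theorem~\ref{thm:conic}\\
\bottomrule
\end{tabular}
\caption{Ranges in which $\abs{M}^2+\lin{M}^2\le(1+o(1))2^t$ holds for Sidon sets
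with $\abs{M}\ge\varepsilon2^n$. The added coordinates are arbitrary.}
\label{tab}
\end{table}

An infinite family with the ratio $1.06$ of the $192$ points in $\F_2^{15}$ would
have to lie outside these ranges. We do not know whether such a family exists.
For odd $t$ a gap remains even inside the ranges. Hyperplane sections of APN
graphs have ratio at most $1/\sqrt2+o(1)$ there, but for other sets we prove only
$1+o(1)$.

\end{document}
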